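\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Question}{Question}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Qb}{\overline{\Q}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
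\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Tran}{Tran}

\begin{document}

\title[Irreducibility over arbitrary number fields]{Irreducibility of compatible systems over arbitrary number fields and the Tate conjecture for a family of elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using spinor norms and class field theory, we study strictly compatible or geometric systems of Galois representations of an arbitrary number field. If a rank $3$ system is irreducible for a set of primes of positive upper density, then it is irreducible for all but finitely many primes. No regularity, purity or self-duality is assumed. The same holds in every rank for Lie-irreducible representations with monodromy of type A. We also prove the Tate conjecture, at every prime, for all members of a family of elliptic surfaces of van Geemen and Top.
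\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a number field with absolute Galois group $G_K$. The representations of $G_K$ that come from algebraic varieties or from automorphic forms occur in compatible systems $\{\rho_\lambda\}_\lambda$, indexed by the primes $\lambda$ of a coefficient field. (The definitions are recalled in Section~\ref{sec-background}.) The members of a system share their Frobenius polynomials, and they are expected to share much more.

\begin{Question}\label{Q}
If some members of a compatible system are absolutely irreducible, must the others be?
\end{Question}

Duan and Wang \cite[Theorem~1.1]{DW} considered rank $3$ weakly compatible systems of $G_\Q$ which are defined over $\Q$, self-dual, regular and pure of weight $0$. They proved that either $\rho_\ell$ is absolutely irreducible for a density one set of primes, or every $\rho_\ell$ is the sum of a character and an odd irreducible representation.

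The closest later results are two theorems of Hui and Yu, which build on \cite{H1,H2,HL}. Both assume that the monodromy group of one member is connected, irreducible and of type A, and both conclude that every member is irreducible. The first \cite[Theorem~1.8]{HY} holds over any number field, but excludes certain tensor factors: the odd-dimensional representations of $A_1$, the representation $\mathrm{Std}\otimes\mathrm{Std}$ of $A_1\times A_1$, and the self-dual representations of $A_2$ and $A_3$. In particular it excludes the group $\SO_3$, which is the case studied by Duan and Wang. The second \cite[Theorem~1.9]{HY} includes $\SO_3$. It uses potential automorphy, and requires a totally real field and a regular strictly compatible system whose rank is not divisible by $4$, $6$ or $9$. Some irregular systems of $G_\Q$ are treated by automorphic methods in \cite{DWW}. In this paper we study $\SO_3$, and all the other excluded factors, over arbitrary number fields and in arbitrary weights.

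\subsection{Main results}

Our one local hypothesis, besides weak compatibility, is \emph{uniform potential semistability} (Definition~\ref{Def-ups}). It holds for strictly compatible systems and for systems that occur in the cohomology of a smooth projective variety.

\begin{Thm}\label{Thm-rank3}
Let $K$ be any number field. Let $\{\rho_\lambda\}_\lambda$ be a uniformly potentially semistable weakly compatible system of $G_K$ of rank $3$, defined over a number field $M$. Then, after enlarging $M$, either
\begin{enumerate}
\item $\rho_\lambda$ is absolutely irreducible for all but finitely many $\lambda$, and for each exceptional $\lambda\nmid2$ the residual representation $\overline\rho_\lambda$ is a sum of three characters; or
\item there is a rank $1$ weakly compatible system $\{\psi_\lambda\}_\lambda$ such that
\[
\rho_\lambda\cong\psi_\lambda\oplus r_\lambda
\]
for all $\lambda$ above a density one set of primes. This decomposition holds for every $\lambda$, unless $r_\lambda\otimes\psi_\lambda^{-1}$ has monodromy group $\SL_2$.
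\end{enumerate}
\end{Thm}

The finiteness in (1) is a case of a theorem in arbitrary rank.

\begin{Thm}\label{Thm-typeA}
Let $K$ be any number field, and let $\{\rho_\lambda\}_\lambda$ be a uniformly potentially semistable weakly compatible system of $G_K$ of any rank $n$. Suppose that, for a set of primes $\ell$ of positive upper density, there is some $\lambda\mid\ell$ such that $\rho_\lambda$ is Lie-irreducible and of type A. Then, for all but finitely many $\lambda$, the representation $\rho_\lambda$ is Lie-irreducible, of type A and residually irreducible. For these $\lambda$, the identity components of the monodromy groups are all conjugate in $\GL_n(\C)$.
\end{Thm}

For systems that are only weakly compatible we have the following complement.

\begin{Prop}\label{Prop-weak}
Drop the hypothesis of uniform potential semistability.
\begin{enumerate}
\item[(a)] Theorems~\ref{Thm-rank3} and~\ref{Thm-typeA} remain true if ``all but finitely many $\lambda$'' is replaced by ``all $\lambda$ above a density one set of primes''.
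\item[(b)] If $K$ is totally real and the system is regular of rank $3$, then neither case of Theorem~\ref{Thm-rank3} has exceptional primes, and $r_\lambda$ is totally odd whenever it is irreducible.
\end{enumerate}
\end{Prop}

\begin{Rmk}
Part (b) recovers \cite[Theorem~1.1]{DW}, where purity forces $r_\ell$ to be irreducible. We include it for completeness. Its proof follows known arguments \cite{Ca,H2,HL}, and for strictly compatible systems its main case is part of \cite[Theorem~1.9]{HY}. No other result of this paper uses automorphy beyond class field theory.
\end{Rmk}

We turn to arithmetic geometry. Let $X$ be a smooth projective variety over a finitely generated field $k$ of characteristic $0$. The \emph{Tate conjecture for divisors} at $\ell$ asserts that the cycle class map
\[
\NS(X)\otimes\Q_\ell\longrightarrow H^2_{\mathrm{\acute{e}t}}(X_{\overline k},\Q_\ell(1))^{G_k}
\]
is bijective. Write $\Tran_\ell(X)$ for the semisimplification of the quotient of $H^2_{\mathrm{\acute{e}t}}(X_{\overline k},\Q_\ell(1))$ by $\NS(X_{\overline k})\otimes\Q_\ell$.

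\begin{Cor}\label{Cor-Tate}
Let $X$ be a smooth projective variety over a number field. Assume that $\{\Tran_\ell(X)\}_\ell$ becomes, after an extension of coefficients, a direct sum of weakly compatible systems of rank at most $3$. If $\Tran_\ell(X)$ has no nonzero invariants for a set of $\ell$ of positive upper density, then the Tate conjecture for divisors on $X$ holds for all but finitely many $\ell$.
\end{Cor}

Van Geemen and Top \cite{GT} constructed a family $\mathcal S_a$ of elliptic surfaces of geometric genus $3$. In \cite{DW} the Tate conjecture for $\mathcal S_a$ is proved over $\Q$, for a density one set of $\ell$, when $a\equiv2,3\pmod5$ and neither of $2(1\pm a)$ is a square. A separate geometric argument removes these restrictions.

\begin{Thm}\label{Thm-vGT}
Let $k$ be a finitely generated field of characteristic $0$, and let $a\in k\setminus\{\pm1\}$. Then the Tate conjecture for $\mathcal S_a$ over $k$ holds for every prime $\ell$.
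\end{Thm}

\subsection{Our approach to proving Theorems \ref{Thm-rank3} and \ref{Thm-typeA}}

Take $K=M=\Q$ for illustration. In the difficult case the Frobenius polynomials are $(x-1)(x^2-a_px+1)$, and each monodromy group is $\SO_3$ or $\SL_2$. These two groups have the same formal character and the same Weyl group. In $\SO_3$, however, the square class of $a_p+2$ is a spinor norm, so it is the value of a character of $G_\Q$. If this happens for a positive density of primes $\ell$, class field theory shows that, for a fixed $m\in\{0,1\}$ and for $p$ in a suitable arithmetic progression, the numbers $p^m(a_p+2)$ lie in finitely many square classes of $\Q$. In $\SL_2$, on the other hand, the function $2+\tr$ takes several square classes arbitrarily close to $-1$. Each large prime with group $\SL_2$ therefore doubles the number of square classes, so there are only finitely many such primes.

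In higher rank we first apply the same count to a discriminant, in order to determine the Weyl group. We use Frobenius tori in the manner of Serre \cite{Se2} and of Larsen and Pink \cite{LP2}. The idea of reading the Weyl group from the splitting fields of Frobenius polynomials is due to Larsen and Pink. The element $-1$ is supplied by Hui's theorem on residual irreducibility \cite{H2}. Spinor norms of Frobenius elements have been used before to compute monodromy over function fields, for example in \cite{FLR}.

\subsection{Our approach to proving Theorem \ref{Thm-vGT}}

We show that $(\Z/2)^2$ acts on $\mathcal S_a$, and that the three intermediate quotients are birational to $K3$ surfaces. Garbagnati and Penegini \cite{GP} use such quotients to prove the Tate conjecture for other bidouble covers.

\subsection{Remark on our method}

The expected answer to Question~\ref{Q} is that irreducibility at one prime implies irreducibility at all primes. We do not prove this, even in rank $3$. Theorem~\ref{Thm-rank3} leaves two possibilities open. Up to twist, a system with group $\SO_3$ might have finitely many members with group $\SL_2$, each lying above $2$ or residually a sum of characters. A system with group $\SL_2$ might have members with group $\SO_3$ above a set of primes of density zero. Our argument does not reach the first case because $-1$ is missing from the image, and it does not reach the second because Lemma~\ref{Lem-density} needs positive density.

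\subsection{Outline of the paper}

Section~\ref{sec-background} contains the definitions and the main results that we quote. In Section~\ref{sec-irr} we prove Theorem~\ref{Thm-typeA}, and then Theorem~\ref{Thm-rank3}, Proposition~\ref{Prop-weak} and Corollary~\ref{Cor-Tate}. Section~\ref{sec-vGT} treats the surfaces $\mathcal S_a$.

\subsection{Notations and conventions}

Density means Dirichlet density. The residue characteristic of a prime $\lambda$ or $\fl$ is $\ell$. Irreducible means absolutely irreducible, and $\overline\rho$ is the semisimplified reduction of $\rho$. The \emph{square classes} of a field $F$ are the elements of $F^\times/F^{\times2}$. A quaternion algebra $B$ may be split. We write $\tr$ for its reduced trace and $\SL_1(B)$ for its group of elements of reduced norm $1$.

\section{Background on Galois representations}\label{sec-background}

\subsection{Weakly compatible systems}

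\begin{Def}
A \emph{compatible system} of $G_K$ of rank $n$, defined over $M$, is a family of continuous semisimple representations $\rho_\lambda:G_K\to\GL_n(\overline M_\lambda)$, indexed by the primes of $M$, with the following property. There are a finite set $S$ of primes of $K$ and polynomials $Q_v\in M[x]$ such that, for $v\notin S$ and $v\nmid\ell$, the representation $\rho_\lambda$ is unramified at $v$ and $\rho_\lambda(\Frob_v)$ has characteristic polynomial $Q_v$.

Following \cite[Section~5.1]{BLGGT}, the system is \emph{weakly compatible} if moreover $\rho_\lambda$ is de Rham at each $v\mid\ell$, is crystalline there when $v\notin S$, and has labelled Hodge--Tate weights independent of $\lambda$. It is \emph{regular} if the weights at each embedding of $K$ are distinct.
\end{Def}

By Chebotarev's theorem, a compatible system is determined by any one member. A de Rham character of $G_K$ lies in a rank $1$ weakly compatible system, after enlarging $M$ \cite{Se1}.

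\begin{Def}\label{Def-ups}
A compatible system is \emph{uniformly potentially semistable} if there is a finite extension $K'/K$ such that, for all but finitely many $\lambda$, the inertia groups of $K'$ at the primes not dividing $\ell$ act unipotently in $\rho_\lambda$.
\end{Def}

A strictly compatible system has this property because its Weil--Deligne representations do not depend on $\lambda$. For subquotients of the cohomology of a fixed variety it follows from de Jong's alterations \cite[Proposition~6.3.2]{Be}. The property is preserved by tensor products, duals and finite extensions of $K$ or $M$.

The \emph{monodromy group} $\G_\lambda$ is the Zariski closure of the image of $\rho_\lambda$. We call $\rho_\lambda$ \emph{Lie-irreducible} if $\G_\lambda^\circ$ acts irreducibly, and \emph{of type A} if every simple factor of $\G_\lambda^\circ$ has type $A_m$ for some $m$.

\begin{Thm}\label{Thm-known}
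Let $\{\rho_\lambda\}_\lambda$ be a compatible system.
\begin{enumerate}
\item[(a)] \textup{(\cite[Theorem~1.3]{BH2})} After a finite extension of $M$, every $\rho_\lambda$ can be realized over $M_\lambda$.
\item[(b)] \textup{(\cite{Se2})} After a finite extension of $K$, every $\G_\lambda$ is connected. The conjugacy class in $\GL_n$ of a maximal torus of $\G_\lambda$ is independent of $\lambda$.
\item[(c)] \textup{(\cite[Theorem~3.19, Remark~3.22]{H1})} The semisimple rank of $\G_\lambda$ is independent of $\lambda$.
\end{enumerate}
\end{Thm}

The next definition lets us prove Proposition~\ref{Prop-weak}(a) together with the main theorems.

\begin{Def}
If the system under study is uniformly potentially semistable, we call a set of primes \emph{negligible} when it is finite. Otherwise we call a set of primes negligible when its residue characteristics form a set of density zero.
\end{Def}

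\begin{Thm}\label{Thm-residual}
Let $\{\rho_\lambda\}_\lambda$ be weakly compatible. For $\lambda$ outside a negligible set, every irreducible subrepresentation of $\rho_\lambda$ of type A is residually irreducible.
\end{Thm}

In the uniformly potentially semistable case this is \cite[Theorem~1.2]{H2}, whose bound on tame inertia weights follows from Fontaine--Laffaille theory. The density one statement is \cite[Theorem~1.4]{BH2}, which extends \cite{PSW}.

\subsection{Square classes}

Let $V$ be a nondegenerate quadratic space over $\Q_\ell$. The spinor norm is a homomorphism $\mathrm{sn}:\SO(V)(\Q_\ell)\to\Q_\ell^\times/\Q_\ell^{\times2}$. By a formula of Zassenhaus \cite{Za},
\begin{equation}\label{eq-Zass}
\mathrm{sn}(x)=\det\Big(\frac{1+x}{2}\Big)\qquad\text{whenever }\det(1+x)\neq0.
\end{equation}
In particular $\mathrm{sn}$ is trivial near the identity, so it is continuous.

\begin{Lem}\label{Lem-density}
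Let $E$ be a number field, and let $A$ be a set of primes of $E$ of upper density $\eta>0$. The square classes of $E$ that are trivial in $E_\fl$ for all but finitely many $\fl\in A$ form a group of order at most $1/\eta$.
\end{Lem}

\begin{proof}
A finite subgroup of order $N$ defines a Kummer extension of degree $N$ in which all but finitely many primes of $A$ split completely. Hence $\eta\le1/N$.
\end{proof}

\begin{Lem}\label{Lem-quat}
Let $F/\Q_\ell$ be finite, let $B$ be a quaternion algebra over $F$, and let $y\in F^\times$ be a nonsquare. Every neighbourhood of $-1$ in $\SL_1(B)$ contains an element $b$ with $2+\tr b\in-yF^{\times2}$.
\end{Lem}

\begin{proof}
Every quadratic extension of $F$ embeds in $B$, so there is $j\in B$ with $j^2=y$. Put $z=\ell^Nj$ and $b=-(1+z)/(1-z)$. Then $b$ has reduced norm $1$ and $2+\tr b=-4z^2/(1-z^2)$. Take $N$ large.
\end{proof}

\section{Irreducibility of \texorpdfstring{$\lambda$}{lambda}-adic representations}\label{sec-irr}

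In Subsections \ref{sub-tori}--\ref{sub-typeA} we fix a weakly compatible system of rank $n$. Enlarging $M$, we assume that $M\subset\Qb$ is Galois over $\Q$, that it contains all conjugates of $K$, and that $\rho_\lambda$ acts on $V_\lambda=M_\lambda^n$.

Square classes may become trivial in $M_\lambda$, so we work with groups over $\Q_\ell$. Fix a subfield $E\subset M$. Let $\cL$ be the set of primes $\fl$ of $E$ with $E_\fl=\Q_\ell$; it has density one. For $\fl\in\cL$, let $\rho_\fl$ be the representation of $G_K$ on the $\Q_\ell$-vector space $V_\fl=\bigoplus_{\lambda\mid\fl}V_\lambda$. These representations belong to a compatible system defined over $E$. Let $\bH_\fl$ be the Zariski closure of $\rho_\fl(G_K)$, a reductive group over $\Q_\ell$. Since $\rho_\fl$ is Hodge--Tate, its image is open in $\bH_\fl(\Q_\ell)$ by Bogomolov's theorem \cite{Bo}.

Call $\fl\in\cL$ \emph{good} if $\rho_\lambda$ is Lie-irreducible and of type A for every $\lambda\mid\fl$, and \emph{bad} otherwise. Theorem~\ref{Thm-typeA} will follow from two applications of the next proposition.

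\begin{Prop}\label{Prop-main}
Suppose that every $\bH_\fl$ is connected, and that the good primes have upper density $\eta>0$ among the primes of $E$. Then the set of bad primes is negligible.
\end{Prop}

We assume the hypotheses of Proposition~\ref{Prop-main} until its proof is complete.

\subsection{Frobenius tori}\label{sub-tori}

For each $\fl\in\cL$ fix an embedding $\Qb\subset\Qb_\ell$ that induces $\fl$. Put $\Sigma=\Gal(M/E)$. Then $V_\fl\otimes\Qb_\ell$ is a direct sum of $n$-dimensional \emph{blocks} indexed by $\sigma\in\Sigma$. Each block is a scalar extension of some $V_\lambda$ with $\lambda\mid\fl$, and $\Frob_v$ has characteristic polynomial $\sigma Q_v$ on the block $\sigma$. Choose bases of the blocks so that a maximal torus of $\bH_{\fl,\Qb_\ell}$ lies in the diagonal torus $D=\prod_\sigma\G_m^n$. Like every subtorus of $D$, it is defined over $\Q$. We say that a point of $D$ \emph{represents} $v$ if, for each $\sigma$, its coordinates in the block $\sigma$ are the roots of $\sigma Q_v$.

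\begin{Lem}
The bases can be ordered so that this maximal torus is the same subtorus $T\subset D$ for all $\fl$.
\end{Lem}

\begin{proof}
Given $\fl$ and $\fl'$, let $Z\subset D_{\Qb}$ be the Zariski closure of the points that represent some $v\notin S$ with $v\nmid\ell\ell'$. The corresponding Frobenius elements are Zariski dense in the connected group $\bH_\fl$. Hence $Z$ is the union of the translates of the maximal torus of $\bH_\fl$ under permutations within the blocks. The same holds for $\fl'$, and we compare irreducible components.
\end{proof}

Let $\Lambda$ be the character lattice of $T$, and write $e^\xi\in\Q[\Lambda]$ for the function on $T$ given by $\xi\in\Lambda$. Let $\Omega_\sigma\subset\Lambda$ be the multiset of weights of the block $\sigma$. Let $P$ be the group of coordinate permutations of $D$ that send blocks to blocks. The stabilizer of $T$ in $P$ induces a finite group $\Gamma$ of automorphisms of $T$. Equivalently, $\Gamma$ consists of the automorphisms of $\Lambda$ that permute the family $(\Omega_\sigma)_\sigma$.

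Let $\Phi_\fl\subset\Lambda$ and $W_\fl\subset\Gamma$ be the root system and the Weyl group of $\bH_\fl$. Fix a $\Gamma$-invariant inner product on $\Lambda\otimes\R$. The reflection $s_\beta$ in a root $\beta\in\Phi_\fl$ is orthogonal, so $\beta^\vee=2(\,\cdot\,,\beta)/(\beta,\beta)$. Thus $\Phi_\fl$ determines the root datum of $\bH_\fl$. Every root is a difference of two weights in the same block. The next lemma is a form of an observation in \cite[Section~4]{LP1}; see also \cite[Proposition~2.9]{HY}.

\begin{Lem}\label{Lem-Phi}
All good primes have the same root system $\Phi\subset\Lambda$. It is stable under $\Gamma$, and $\Z\Phi$ contains the difference of any two weights in the same block. Conversely, $\fl$ is good if $\Phi_\fl=\Phi$.
\end{Lem}

\begin{proof}
Let $\fl$ be good. Then $\Phi_\fl$ is the union of the root systems $\Phi_\sigma$ of the images of $\bH_\fl$ in the blocks. By irreducibility, the differences of elements of $\Omega_\sigma$ generate $\Z\Phi_\sigma$, and the vertices of the convex hull of $\Omega_\sigma$ form one Weyl orbit. The vertices that maximize a linear form are permuted transitively by the stabilizer of that form, which is generated by reflections. So the two ends of an edge are exchanged by a reflection, and the edge is parallel to a root.

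The edge directions span $\R\Phi_\sigma$. In type A the Weyl group is transitive on each irreducible component, so every root is parallel to an edge. Hence $\Phi_\sigma$ is the set of primitive vectors of $\Z\Phi_\sigma$ that are parallel to an edge. This description depends only on $\Omega_\sigma$, which proves the first two assertions. If $\Phi_\fl=\Phi$, then $\bH_\fl$ has the same root datum as at a good prime and its blocks have the same characters. So $\fl$ is good.
\end{proof}

We now define two $\Gamma$-invariant functions on $T$. Choose positive roots in $\Phi$, and let $\Pi\in\Sym(\Lambda)$ be their product. Then $\gamma\Pi=\pm\Pi$ for $\gamma\in\Gamma$, so
\[
\epsilon(\gamma)=\det(\gamma)\cdot\gamma\Pi/\Pi
\]
is a quadratic character of $\Gamma$. A reflection $s_\beta\in\Gamma$ multiplies $\Pi$ by $(-1)^e$, where $e$ is the multiplicity of the linear factor $\beta$ in $\Pi$. Therefore
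\begin{equation}\label{eq-eps}
\epsilon(s_\beta)=1\iff\beta\text{ is proportional to an element of }\Phi.
\end{equation}
Choose $\xi\in\Lambda$ with trivial stabilizer in $\Gamma$. The function $f=\sum_\gamma\epsilon(\gamma)e^{\gamma\xi}$ is nonzero and satisfies $\gamma f=\epsilon(\gamma)f$. Our two functions are
\[
d=f^2,\qquad\qquad\delta=\prod_{\alpha\in\Phi}(1+e^\alpha).
\]

Call $t\in T$ \emph{generic} if distinct weights take distinct values at $t$, if $d(t)\delta(t)\ne0$, and if $pt\notin T$ for every $p\in P$ with $pT\ne T$. The generic points form a dense $\Gamma$-stable open subset defined over $\Q$. An element of $\bH_\fl$ is \emph{generic} if its semisimple part is conjugate to a generic point of $T$. Such an element is semisimple, and its centralizer is a maximal torus. The generic elements are open and dense in $\bH_\fl(\Q_\ell)$.

A prime $v\notin S$ is \emph{generic} if it is represented by a generic point $t_v\in T(\Qb)$. Every point of $T$ that represents $v$ then lies in $\Gamma t_v$. For $v\nmid\ell$, the prime $v$ is generic exactly when $\rho_\fl(\Frob_v)$ is.

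\begin{Lem}\label{Lem-rational}
Let $\varphi\in\Q[\Lambda]^\Gamma$. For generic $v$, the number $\varphi_v=\varphi(t_v)$ lies in $E$. The function $\varphi$ extends to a class function on $\bH_\fl$ defined over $\Q_\ell$, and $\varphi(\rho_\fl(\Frob_v))=\varphi_v$ for generic $v\nmid\ell$.
\end{Lem}

\begin{proof}
An element $\tau\in G_E$ permutes the polynomials $\sigma Q_v$. So $\tau(t_v)\in Pt_v\cap T=\Gamma t_v$, and $\tau$ fixes $\varphi_v$. Being $W_\fl$-invariant, $\varphi$ extends to a class function, whose value at $\rho_\fl(\Frob_v)$ is $\varphi_v$. It takes values in $\Q_\ell$ on a Zariski dense set of rational points, so it is defined over $\Q_\ell$.
\end{proof}

We say that $\varphi$ \emph{varies at} $x\in\bH_\fl(\Q_\ell)$ if, in every neighbourhood of $x$, it takes nonzero values in two different square classes of $\Q_\ell$.

\begin{Lem}\label{Lem-count}
Let $\fl_1,\dots,\fl_k\in\cL$ have distinct residue characteristics. Let $g\in G_K$, and suppose that $\varphi$ varies at $\rho_{\fl_i}(g)$ for every $i$. For any open subgroup $U\subset G_K$ there are $2^k$ generic primes $v\nmid\ell_1\cdots\ell_k$, each with a Frobenius element in $gU$, such that the $\varphi_v$ are nonzero and have distinct images in $\prod_iE_{\fl_i}^\times/E_{\fl_i}^{\times2}$.
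\end{Lem}

\begin{proof}
Shrink $U$ so that $\rho_{\fl_i}(U)$ is pro-$\ell_i$ for every $i$. These groups have coprime orders, so $U$ maps onto their product. Each $\rho_{\fl_i}(gU)$ is a neighbourhood of $\rho_{\fl_i}(g)$. It therefore contains two nonempty open sets of generic elements on which $\varphi$ has two different constant square classes. Apply Chebotarev's theorem to each of the $2^k$ products of these open sets.
\end{proof}

\subsection{The discriminant and the Weyl group}

\begin{Lem}\label{Lem-torus}
For $\fl$ outside a negligible set, every $\Q_\ell$-simple factor of the adjoint group of $\bH_\fl$ has the form $\Res_{F/\Q_\ell}\bJ$, with $\bJ$ absolutely simple and $F/\Q_\ell$ unramified. Moreover, for each root length, $\bJ$ has a maximal $F$-torus with a root $\alpha$ of that length such that $G_F$ preserves $\{\pm\alpha\}$.
\end{Lem}

\begin{proof}
Fix a generic prime $v$. Suppose that $v\nmid\ell$ and that $\ell$ is unramified in $\Q(t_v)$. Inertia at $\ell$ fixes the eigenvalues of $\rho_\fl(\Frob_v)$, and these separate the weights. So the centralizer of $\rho_\fl(\Frob_v)$ is a maximal torus that splits over an unramified extension. Hence $F$ is unramified, and $\bJ$ splits over an unramified extension of $F$.

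Suppose first that $\bJ$ has type A. Its Lie algebra, over $\Qb_\ell$, is an irreducible subrepresentation of type A of some $\rho_\lambda\otimes\rho_\lambda^\vee$. By Theorem~\ref{Thm-residual} we may assume that it is residually irreducible. The image of $G_K$ in $\bJ(F)$ is compact, so it fixes a point of the Bruhat--Tits building and acts on the associated parahoric group scheme \cite{Ti}. In the special fibre, the Lie algebra of the unipotent radical is a proper invariant subspace, hence zero. So $\bJ$ has a reductive integral model and is quasi-split. Take for $\alpha$ the highest root of a Borel pair defined over $F$.

Now suppose that $\bJ$ does not have type A. Its quasi-split inner form $\bJ^*$ is unramified. Let $\vartheta$ be the action of Frobenius on the based root system of $\bJ^*$, and let $\alpha$ be the dominant root of the given length, so that $\vartheta\alpha=\alpha$. Let $\Psi$ consist of $\pm\alpha$ and the roots orthogonal to $\alpha$. Inspection of the types $B$ to $G$ shows that $\Psi$ is a root system of full rank. The positive exterior powers of its reflection representation have no invariants, so the average of $\det(1-w\vartheta)$ over $w\in W(\Psi)$ is $1$. Choose $w$ with $\det(1-w\vartheta)\ne0$.

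By Lang's theorem and Hensel's lemma, $\bJ^*$ has an unramified maximal torus on which Frobenius acts as $w\vartheta$. This torus is anisotropic, and $w\vartheta$ preserves $\{\pm\alpha\}$. An anisotropic maximal torus transfers to every inner form, with the same Galois action on the roots \cite[Section~10]{Ko}. This gives the required torus of $\bJ$.
\end{proof}

Let $T'$ be a maximal $\Q_\ell$-torus of $\bH_\fl$, and identify it with $T$ by a conjugation over $\Qb_\ell$. The group $G_{\Q_\ell}$ permutes the blocks. Its action on the characters of $T'$ is therefore a homomorphism $\theta_{T'}:G_{\Q_\ell}\to\Gamma$, which preserves $\Phi_\fl$. Put $\epsilon_{T'}=\epsilon\circ\theta_{T'}$; this does not depend on the conjugation. If $x\in T'(\Q_\ell)$ corresponds to $t\in T$, then $\tau(f(t))=\epsilon_{T'}(\tau)f(t)$ for $\tau\in G_{\Q_\ell}$. Hence, for generic $x\in T'(\Q_\ell)$,
\begin{equation}\label{eq-disc}
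\epsilon_{T'}\text{ is the Kummer character of }d(x).
\end{equation}
If two maximal tori lie in a connected reductive $\Q_\ell$-subgroup $\bL$, we may identify them by a conjugation in $\bL$. Their Galois actions then differ by elements of the Weyl group of $\bL$.

\begin{Lem}\label{Lem-d-varies}
Let $\fl$ be as in Lemma~\ref{Lem-torus}. If $\epsilon(s_\beta)=-1$ for some $\beta\in\Phi_\fl$, then $d$ varies at $1\in\bH_\fl(\Q_\ell)$.
\end{Lem}

\begin{proof}
Every maximal torus has generic rational points arbitrarily close to $1$. By \eqref{eq-disc}, it suffices to find two tori with different characters $\epsilon_{T'}$.

Apply Lemma~\ref{Lem-torus} to the factor that contains $\beta$ and to the length of $\beta$. Extend the resulting torus to a maximal torus of $\bH_\fl$. The Galois conjugates of $\pm\alpha$ are pairs $\pm\alpha_1,\dots,\pm\alpha_m$ in distinct geometric simple factors, where $m=[F:\Q_\ell]$. They are $\Gamma$-conjugate to $\beta$, so $\epsilon(s_{\alpha_i})=-1$. Their root groups and the torus generate a $\Q_\ell$-subgroup $\bL$ with adjoint group $\Res_{F/\Q_\ell}\PGL_1(B)$, for a quaternion algebra $B$ over $F$. The Weyl group of $\bL$ acts on $\alpha_1\cdots\alpha_m\in\Sym(\Lambda)$ through $\epsilon$.

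For a nonsquare $y\in F^\times$, an embedding $F(\sqrt y)\subset B$ gives a maximal torus $T_y$ of $\bL$. For this torus, Galois permutes the $\pm\alpha_i$ as it permutes the embeddings of $F(\sqrt y)$. So it acts on $\alpha_1\cdots\alpha_m$ through the Kummer character $\kappa_y$ of $N_{F/\Q_\ell}(y)$. It follows that $\epsilon_{T_y}\kappa_y$ is independent of $y$. As $F$ is unramified, it has a unit $u$ whose norm is not a square. Then $\ell$ and $\ell u$ are nonsquares with $\kappa_\ell\ne\kappa_{\ell u}$.
\end{proof}

\begin{Prop}\label{Prop-Weyl}
For $\fl$ outside a negligible set, $\Phi_\fl$ is obtained from $\Phi$ by replacing some roots $\alpha$ by $2\alpha$.
\end{Prop}

\begin{proof}
If $\fl$ is good, then $\epsilon$ is trivial on $W_\fl$, so $\epsilon_{T'}$ is independent of $T'$. By \eqref{eq-disc}, $d_vd_{v'}$ is then a square in $E_\fl$ for all generic $v,v'\nmid\ell$. By Lemma~\ref{Lem-density}, the $d_v$ lie in at most $1/\eta$ square classes of $E$. Lemma~\ref{Lem-count} with $g=1$ now shows that $d$ varies at $1$ for only finitely many $\fl$.

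By Lemma~\ref{Lem-d-varies} and \eqref{eq-eps}, for $\fl$ outside a negligible set every $\beta\in\Phi_\fl$ has the form $c\alpha$ with $\alpha\in\Phi$ and $c>0$. Since $\beta\in\Z\Phi$ and $\alpha$ is primitive in $\Z\Phi$, the number $c$ is an integer. So is $\beta^\vee(\alpha)=2/c$, and hence $c\in\{1,2\}$.

By Theorem~\ref{Thm-known}(c), $\Phi_\fl$ and $\Phi$ have the same rank. A spanning set of roots $e_i-e_j$ in $A_m$ is the edge set of a connected graph, so its reflections generate the whole symmetric group. Hence $W_\fl=W(\Phi)$. Every reflection in a Weyl group comes from a root, so every $\alpha\in\Phi$ has a multiple in $\Phi_\fl$.
\end{proof}

\subsection{The spinor norm}

Fix a modulus $\fm$ of $K$, divisible exactly by the primes of $S$ and the real places, such that every $\pi\equiv1\pmod\fm$ is a local square at these places. A \emph{linked triple} $(v,v',\pi)$ consists of generic primes $v,v'$ and an element $\pi\equiv1\pmod\fm$ of $K^\times$ such that $v'=\pi v$ as ideals. For $I\subset\Hom(K,\Qb)$, put $\pi^I=\prod_{j\in I}j(\pi)$.

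\begin{Prop}\label{Prop-recip}
There is a $G_E$-stable subset $I\subset\Hom(K,\Qb)$ such that the numbers $\delta_v\delta_{v'}\pi^I$, taken over all linked triples, generate a group of at most $1/\eta$ square classes of $E$.
\end{Prop}

\begin{proof}
Let $\fl$ be good, with $\ell$ odd, unramified in $K$ and prime to $S$. Let $\omega_\ell$ be the character of $\Q_\ell^\times$ that sends $\ell^iu$, for a unit $u$, to $\left(\frac u\ell\right)$. The group $\bH_\fl$ acts on its derived Lie algebra, preserving the Killing form, and
\[
\det\Big(\frac{1+\Ad x}2\Big)=2^{-|\Phi|}\delta(x).
\]
Here $|\Phi|$ is even. By \eqref{eq-Zass}, $\chi=\omega_\ell\circ\mathrm{sn}\circ\Ad\circ\rho_\fl$ is a quadratic character of $G_K$, unramified at the primes outside $S$ that do not divide $\ell$. It satisfies $\chi(\Frob_v)=\omega_\ell(\delta_v)$ for generic $v\nmid\ell$.

View $\chi$ as an id\`ele class character. On the units at $w\mid\ell$ it is either trivial or equal to $\omega_\ell\circ N_{K_w/\Q_\ell}$. Let $I_\fl$ be the set of embeddings $K\to\Qb\subset\Qb_\ell$ that induce a prime at which $\chi$ ramifies. This set is stable under $G_{\Q_\ell}$. For a linked triple with $v,v'\nmid\ell$, Artin reciprocity applied to $\pi$ gives
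\begin{equation}\label{eq-recip}
\omega_\ell\big(\delta_v\delta_{v'}\pi^{I_\fl}\big)=1.
\end{equation}

Call $I$ \emph{frequent} if $I=I_\fl$ for a set of good $\fl$ of positive upper density. There are finitely many subsets, so a frequent one exists. Let $I$ be frequent, and let $E_I\subset M$ be the fixed field of its stabilizer in $G_E$. When $I_\fl=I$, our embedding maps $E_I$ into $\Q_\ell$ and defines a prime of $E_I$ of degree one. These primes have positive upper density. By \eqref{eq-recip} and Lemma~\ref{Lem-density}, the numbers $\delta_v\delta_{v'}\pi^I$ lie in finitely many square classes of $E_I$, hence of $M$.

Let $I$ and $J$ be frequent, and let $\tau\in G_E$. Since $\tau$ fixes $\delta_v\delta_{v'}$, the numbers $\pi^I\pi^{\tau J}$ lie in finitely many square classes of $M$. By Chebotarev's theorem, infinitely many generic primes have trivial ray class modulo $\fm$ and lie over rational primes that split completely in $M$. Fix one of them as $v$, and let $v'$ run through the others. When $v'$ lies over $p$ and $v\nmid p$, the ideals $j(v')\mathcal O_M$ are squarefree, pairwise coprime, and prime to the conjugates of $v$. So if $I\ne\tau J$, then $\pi^I\pi^{\tau J}$ has odd valuation at some prime above $p$. This cannot happen for infinitely many $p$, so $I=\tau J$.

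Thus there is exactly one frequent set $I$, and it is $G_E$-stable. The good primes with $I_\fl=I$ consequently have upper density $\eta$. A second application of Lemma~\ref{Lem-density} finishes the proof.
\end{proof}

\begin{Lem}\label{Lem-bad}
For every bad $\fl$ outside a negligible set, we have $\ell>7$ and a decomposition
\[
\bH_\fl=\bH'\times\Res_{F/\Q_\ell}\SL_1(B),
\]
where $B$ is a quaternion algebra over $F$, with the following properties.
\begin{enumerate}
\item[(a)] The function $\delta$ varies at every rational point of the form $(x,-1)$.
\item[(b)] Let $r_\fl:G_K\to\SL_1(B)\subset\SL_2(\Qb_\ell)$ be the second projection of $\rho_\fl$. The commutator subgroup of the image of $\overline r_\fl$ is conjugate to $\SL_2(\F_q)$ for a power $q$ of $\ell$.
\end{enumerate}
\end{Lem}

\begin{proof}
We may assume that $\ell>7$ and that Lemma~\ref{Lem-torus} and Proposition~\ref{Prop-Weyl} apply. As $\fl$ is bad, Lemma~\ref{Lem-Phi} gives $\alpha\in\Phi$ with $2\alpha\in\Phi_\fl$. The coroot $(2\alpha)^\vee=\alpha^\vee/2$ is integral on $\Lambda$ and takes the value $1$ at $\alpha$. So $\Lambda=\Z\alpha\oplus\alpha^\perp$. On the roots of $\Phi$ other than $\pm\alpha$, the values of $\alpha^\vee$ are even and lie in $\{0,\pm1\}$, so these roots lie in $\alpha^\perp$. Thus the root datum of $\bH_\fl$ has the direct factor $(\Z\alpha,\{\pm2\alpha\})$. This is the root datum of $\SL_2$, and $\pm\alpha$ are the weights of its standard representation.

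The Galois action preserves both $\Phi$ and $\Phi_\fl$, so the conjugates of this factor are of the same kind. Their product gives the decomposition, with $F$ unramified. Since $(1+e^\alpha)(1+e^{-\alpha})=2+e^\alpha+e^{-\alpha}$, we have
\[
\delta(x,b)=\delta'(x)\,N_{F/\Q_\ell}(2+\tr b)
\]
for a nonzero class function $\delta'$ on $\bH'$. Choose $x'$ near $x$ with $\delta'(x')\ne0$. Apply Lemma~\ref{Lem-quat} with $y=\ell$ and $y=\ell u$, where $u$ is a unit of nonsquare norm. This proves (a).

The representation $\Sym^2r_\fl$ is the Lie algebra of a simple factor, so it occurs in some $\rho_\lambda\otimes\rho_\lambda^\vee$. Hence $\Sym^6r_\fl$ occurs in $(\rho_\lambda\otimes\rho_\lambda^\vee)^{\otimes3}$. By Theorem~\ref{Thm-residual} we may assume that $\Sym^6\overline r_\fl$ is irreducible. Then $\overline r_\fl$ is irreducible. Its projective image is not dihedral, $A_4$, $S_4$ or $A_5$, because these groups have no irreducible representation of dimension $7$. Now (b) follows from Dickson's classification.
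\end{proof}

\subsection{Proof of Theorem \ref{Thm-typeA}}\label{sub-typeA}

\begin{proof}[Proof of Proposition~\ref{Prop-main}]
Let $\fl_1,\dots,\fl_k$ be bad primes as in Lemma~\ref{Lem-bad}, with distinct residue characteristics. It suffices to bound $k$.

No two of the groups $\SL_2(\F_{q_i})$ have a common nontrivial quotient. By Goursat's lemma, the commutator subgroup of $G_K$ maps onto their product. So there is $g\in G_K$ with $\overline r_{\fl_i}(g)=-1$ for all $i$. Replace $g$ by its pro-$2$ component. Since the kernel of reduction is pro-$\ell_i$, we then have $r_{\fl_i}(g)=-1$. Hence $\delta$ varies at $\rho_{\fl_i}(g)$ for all $i$.

Apply Lemma~\ref{Lem-count} to $\delta$, to $g$, and to the subgroup $U$ that fixes the ray class field of modulus $\fm\ell_1\cdots\ell_k$. Fix one of the resulting $2^k$ primes as $v$. Each of them is then the prime $v'$ of a linked triple with $\pi\equiv1\pmod{\ell_1\cdots\ell_k}$. For such $\pi$, the number $\pi^I$ is a square in every $E_{\fl_i}$. So the $2^k$ numbers $\delta_v\delta_{v'}\pi^I$ lie in distinct square classes of $E$. By Proposition~\ref{Prop-recip}, $2^k\le1/\eta$.
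\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm-typeA}]
We may replace $K$ and $M$ by finite extensions. First realize every $\rho_\lambda$ over $M_\lambda$. Then apply Theorem~\ref{Thm-known}(b) to the system $\{\bigoplus_{\lambda\mid\ell}V_\lambda\}_\ell$, defined over $\Q$, to make its monodromy groups connected. Finally enlarge $M$ as at the start of this section, which replaces each member of that system by a multiple of itself. Now the groups $\bH_\fl$ are connected for every choice of $E$.

By hypothesis, there is $\gamma\in\Gal(M/\Q)$ with the following property. For a set of unramified $\ell$ of positive upper density, some $\lambda\mid\ell$ has Frobenius $\gamma$ and $\rho_\lambda$ is Lie-irreducible of type A. Take $E=M^\gamma$. Such a $\lambda$ is the only prime above some $\fl\in\cL$, so that $\fl$ is good. Proposition~\ref{Prop-main} shows that all $\fl\in\cL$ outside a negligible set are good.

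If $\ell$ splits completely in $M$, then every prime of $E$ above $\ell$ lies in $\cL$. So, outside a negligible set, all $\rho_\lambda$ above completely split primes are Lie-irreducible of type A. This is the hypothesis of Proposition~\ref{Prop-main} for $E=\Q$. It follows that $\rho_\lambda$ is Lie-irreducible of type A for all $\lambda$ outside a negligible set.

Residual irreducibility follows from Theorem~\ref{Thm-residual}. By Theorem~\ref{Thm-known}(b) the groups $\G_\lambda^\circ$ have the same weights, and by the proof of Lemma~\ref{Lem-Phi} they have the same root datum. So they are conjugate over $\C$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm-rank3}}

In this subsection $\{\rho_\lambda\}_\lambda$ is weakly compatible of rank $3$, and we enlarge $M$ and $S$ when needed. Call the system \emph{mixed} if it has both irreducible and reducible members.

\begin{Lem}\label{Lem-mixed}
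Suppose that some member is reducible. Then there is a rank $1$ weakly compatible system $\{\psi_\lambda\}_\lambda$ such that $\psi_\lambda$ is a summand of every reducible $\rho_\lambda$. If the system is mixed, then each $\rho_\lambda\otimes\psi_\lambda^{-1}$ has monodromy group $\SO_3$ or $1\times\SL_2$.
\end{Lem}

\begin{proof}
The semisimple rank is independent of $\lambda$. It is not $2$, since then every $\G_\lambda$ would contain $\SL_3$.

Suppose that it is $0$. An irreducible summand of a reducible member is then a character, or is induced from a character of a quadratic extension, or has finite projective image. In the last case it is a twist of an Artin representation, by Tate's lifting theorem. All the characters involved are de Rham, so each summand lies in a compatible system. Hence every member decomposes in the same way, and the system is not mixed.

Suppose that the semisimple rank is $1$. The derived group of $\G_\lambda^\circ$ is $\SO_3$ or $1\times\SL_2$. In the first case $\rho_\lambda$ is irreducible and $\G_\lambda\subset\G_m\times\SO_3$; let $\chi_\lambda$ be the projection to $\G_m$. In the second case $\rho_\lambda=\chi_\lambda\oplus r_\lambda$ with $r_\lambda$ irreducible. Choose $\lambda_0$, with $\rho_{\lambda_0}$ irreducible if possible. Extend the de Rham character $\chi_{\lambda_0}$ to a system $\{\psi_\lambda\}_\lambda$, and twist by its inverse.

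Now $Q_v(1)=0$ for almost all $v$, so every element of every $\G_\lambda$ has the eigenvalue $1$. A general element of a coset of $\SL_2$ in $\GL_2$ does not have this eigenvalue. Neither does a general element of $c\cdot\SO_3$ for $c\ne1$. So $\chi_\lambda=1$ for all $\lambda$. If $\rho_{\lambda_0}$ is irreducible, then also $\det\rho_\lambda=1$ for all $\lambda$, which gives the last assertion.
\end{proof}

\begin{Prop}\label{Prop-minus}
Suppose that every $\G_\lambda$ is $\SO_3$ or $1\times\SL_2$, and that it is $\SO_3$ for all $\lambda$ above a density one set of primes. If $\lambda\nmid2$ and $\rho_\lambda=1\oplus r$, then $-1\notin r(G_K)$ and $\overline r$ is reducible.
\end{Prop}

\begin{proof}
Write $Q_v=(x-1)(x^2-a_vx+1)$, and let $E$ be the field generated by the $a_v$. We claim that $E$ is generated by the $a_v^2$, even after omitting finitely many $v$. Let $\sigma\in\Gal(M/\Q)$ fix these squares. Take a member $\rho$ with group $\SO_3$, and let $\rho'$ be the member at the same prime of the system with polynomials $\sigma Q_v$. Then $\tr\rho'-1=\pm(\tr\rho-1)$ at each element of $G_K$, and the sign is $+$ near the identity. So $\rho$ and $\rho'$ are isomorphic on an open normal subgroup, and by Schur's lemma they differ by a twist. The twist is trivial, because every $\rho'(g)$ has the eigenvalue $1$. Using two members of different residue characteristics, we get $\sigma a_v=a_v$ for all $v$. This proves the claim.

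We apply Proposition~\ref{Prop-recip} with this field $E$, without extending $K$. All blocks are isomorphic, so $\bH_\fl$ is a form of $\SO_3$ or $\SL_2$ and is connected. We have $\eta=1$ and $\delta_v=a_v+2$, and $v$ is generic whenever $a_v$ avoids a certain finite set. Hence, for every linked triple,
\begin{equation}\label{eq-square}
(a_v+2)(a_{v'}+2)\pi^I\in E^{\times2}.
\end{equation}

Let $F$ be the completion of $E$ at $\lambda$. The traces of $r$ lie in $F$. By the claim, the traces $a_v^2-1$ of its adjoint representation generate $F$ over $\Q_\ell$. A compact Zariski dense subgroup of $\SL_2(\Qb_\ell)$ contains an open subgroup of $\SL_1(B)$, for a quaternion algebra $B$ over its adjoint trace field \cite[Theorem~0.2, Proposition~0.6]{Pi}. For $r(G_K)$ this field is $F$.

Suppose that $r(g)=-1$, and let $U$ fix the ray class field of modulus $\fm\ell$. Then $r(gU)$ contains a neighbourhood of $-1$ in $\SL_1(B)$. By Lemma~\ref{Lem-quat} and Chebotarev's theorem, there are generic primes $v,v'\nmid\ell$ with Frobenius elements in $gU$ such that $a_v+2$ and $a_{v'}+2$ lie in different square classes of $F$. They belong to a linked triple with $\pi\equiv1\pmod\ell$. Then $\pi^I$ is a square in $F$, which contradicts \eqref{eq-square}.

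So $-1\notin r(G_K)$. The only involution in $\SL_2$ is $-1$, and the kernel of reduction is pro-$\ell$. Hence $\overline r$ has image of odd order. By Dickson's classification it is reducible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm-rank3}]
If the system is not mixed, then by Lemma~\ref{Lem-mixed} either (1) or (2) holds with no exceptional primes. Suppose that it is mixed. Its irreducible members are then Lie-irreducible of type A. If their residue characteristics have density zero, Lemma~\ref{Lem-mixed} gives (2). Otherwise Theorem~\ref{Thm-typeA} shows that the reducible members form a negligible set. Proposition~\ref{Prop-minus}, applied to $\{\rho_\lambda\otimes\psi_\lambda^{-1}\}_\lambda$, gives the rest of (1).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop-weak}]
The arguments above hold for both meanings of ``negligible'', which proves (a).

For (b), consider any regular weakly compatible system of a totally real field. Above a density one set of primes, each irreducible subrepresentation with values in $\SO_3$ becomes automorphic over a totally real extension \cite[Theorem~C, Lemma~1.4.3, Proposition~5.3.2]{BLGGT}. Every complex conjugation then has trace $\pm1$ on it \cite{Ta}. Moreover, all the $\lambda$-adic representations attached to a regular algebraic cuspidal representation of $\GL_3$ over a totally real field are irreducible \cite{BH1}.

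Suppose that our system is mixed, and twist it as in Lemma~\ref{Lem-mixed}. Its weights at each embedding are $\{0,\pm m\}$ with $m\ne0$. Removing one trivial summand from $\Sym^2\rho_\lambda$ gives a regular system with weights $\{0,\pm m,\pm2m\}$. Choose $\lambda$ so that the preceding paragraph applies to both systems. If $\rho_\lambda$ is irreducible, then every member is irreducible, a contradiction. If $\rho_\lambda=1\oplus r$, then complex conjugation acts in $r$ as $\pm1$. It has trace $3$ on the summand $\Sym^2r$ of the second system, again a contradiction. So the system is not mixed.

Finally, suppose that we are in case (2) with $r_\lambda$ irreducible. If the semisimple rank is $1$, apply the same results to the adjoint system $\{\Ad^0r_\lambda\}_\lambda$. They show that no complex conjugation is scalar in $r_\lambda$, for some $\lambda$. So $\det r_\lambda$ is totally odd for that $\lambda$, hence for all $\lambda$. If the semisimple rank is $0$, regularity forces $r_\lambda$ to be induced from a character of a quadratic extension whose weights are not all equal. Such a character exists only over a totally complex field, so $r_\lambda$ is totally odd.
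\end{proof}

\subsection{Proof of Corollary \ref{Cor-Tate}}

Summing a divisor over its conjugates shows that $\NS(X)\otimes\Q$ is the space of Galois invariants in $\NS(X_{\overline K})\otimes\Q$. So the Tate conjecture holds at $\ell$ whenever $\Tran_\ell(X)$ has no nonzero invariants.

Consider one of the given summands, which is uniformly potentially semistable. Suppose that it is not a mixed system of rank $3$. Since de Rham characters lie in compatible systems, Lemma~\ref{Lem-mixed} shows that it is a sum of systems all of whose members are irreducible. The dimension of its invariants is then independent of $\lambda$, hence zero. If the summand is mixed, then $\rho_\lambda$ has nonzero invariants exactly when $\psi_\lambda$ is trivial and $\rho_\lambda$ is reducible. When $\psi_\lambda$ is trivial, the hypothesis therefore excludes case (2) of Theorem~\ref{Thm-rank3}, and only finitely many members have nonzero invariants. \qed

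\section{The Tate conjecture for the surfaces of van Geemen and Top}\label{sec-vGT}

\subsection{The surfaces and their symmetries}

Following \cite{GT} and \cite[Section~4.1]{DW}, let $\mathcal S_a$ be the relatively minimal elliptic surface over $\mathbb P^1_z$ given by
\[
Y^2=X\Big(X^2+2\Big(\frac{a+1}{t^2}+a\Big)X+1\Big),\qquad t=\frac{u^2-4}{4u},\qquad u=\frac{z^2-1}z.
\]

\begin{Lem}\label{Lem-K3}
The group $(\Z/2)^2$ acts on $\mathcal S_a$ over $k$. The quotient by each of its three involutions is birational over $k$ to a $K3$ surface.
\end{Lem}

\begin{proof}
Put $s=(u^2-4)/(u^2+4)$, so that $1+t^{-2}=s^{-2}$. The substitution $X=x/s^2$, $Y=y/s^3$ turns the equation into
\[
y^2=x\big(x^2+2(a+1-s^2)x+s^4\big).
\]
This defines an elliptic surface $\mathcal R_a$ over $\mathbb P^1_s$ with discriminant $64(a+1)s^8(a+1-2s^2)$. It has a fibre $I_8$ at $s=0$, two fibres $I_1$ at $2s^2=a+1$, and a fibre $I_2$ at $s=\infty$. So it is semistable, with Euler number $12$.

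The map $z\mapsto s$ has degree $4$ and is invariant under $z\mapsto\pm z^{\pm1}$. It is therefore a Galois cover with group $(\Z/2)^2$. This group acts on the pullback of $\mathcal R_a$, and hence on its relatively minimal model $\mathcal S_a$. The three intermediate curves are projective lines, with coordinates $z^2$ and $z\pm1/z$, and each is a double cover of $\mathbb P^1_s$. By semistability, the pullback of $\mathcal R_a$ to each of them has a relatively minimal model of Euler number $24$. An elliptic surface over $\mathbb P^1$ with a section and with this Euler number is a $K3$ surface.
\end{proof}

\subsection{Proof of Theorem \ref{Thm-vGT}}

Every character of $(\Z/2)^2$ is trivial on at least one involution. So every $G_k$-invariant class in $H^2_{\mathrm{\acute{e}t}}((\mathcal S_a)_{\overline k},\Q_\ell(1))$ is a sum of $G_k$-invariant classes, each fixed by some involution.

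Let $c$ be an invariant class fixed by the involution $\iota$. Let $\widetilde{\mathcal S}$ be the blow-up of $\mathcal S_a$ at the isolated fixed points of $\iota$. The quotient $\widetilde{\mathcal S}/\iota$ is smooth, and the pullback of $c$ to $\widetilde{\mathcal S}$ comes from an invariant class on it. By Lemma~\ref{Lem-K3}, this quotient is birational to a $K3$ surface. The Tate conjecture for divisors holds for $K3$ surfaces over $k$ \cite{An}, and it is a birational invariant of smooth projective surfaces. So the pullback of $c$ is a $\Q_\ell$-linear combination of divisor classes. Pushing forward to $\mathcal S_a$ shows the same for $c$. Thus the cycle class map is surjective, and it is always injective. \qed

\begin{thebibliography}{BLGGT}

\bibitem[An]{An} Y.~Andr\'e, \emph{On the Shafarevich and Tate conjectures for hyperk\"ahler varieties}, Math. Ann. \textbf{305} (1996), 205--248.

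\bibitem[BLGGT]{BLGGT} T.~Barnet-Lamb, T.~Gee, D.~Geraghty and R.~Taylor, \emph{Potential automorphy and change of weight}, Ann. of Math. \textbf{179} (2014), 501--609.

\bibitem[Be]{Be} P.~Berthelot, \emph{Alt\'erations de vari\'et\'es alg\'ebriques (d'apr\`es A.~J.~de Jong)}, S\'eminaire Bourbaki, Exp.~815, Ast\'erisque \textbf{241} (1997).

\bibitem[BH1]{BH1} G.~B\"ockle and C.~Y.~Hui, \emph{Weak abelian direct summands and irreducibility of Galois representations}, arXiv:2404.08954.

\bibitem[BH2]{BH2} G.~B\"ockle and C.~Y.~Hui, \emph{On coefficients, potentially abelian quotients, and residual irreducibility of compatible systems}, arXiv:2602.16452.

\bibitem[Bo]{Bo} F.~Bogomolov, \emph{Sur l'alg\'ebricit\'e des repr\'esentations $\ell$-adiques}, C. R. Acad. Sci. Paris \textbf{290} (1980), 701--703.

\bibitem[Ca]{Ca} F.~Calegari, \emph{Even Galois representations and the Fontaine--Mazur conjecture}, Invent. Math. \textbf{185} (2011), 1--16.

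\bibitem[DW]{DW} L.~Duan and X.~Wang, \emph{Irreducibility of geometric Galois representations and the Tate conjecture for a family of elliptic surfaces}, arXiv:2001.07818.

\bibitem[DWW]{DWW} L.~Duan, X.~Wang and A.~Weiss, \emph{Five-dimensional compatible systems and the Tate conjecture for elliptic surfaces}, arXiv:2406.03617.

\bibitem[FLR]{FLR} T.~Feng, A.~Landesman and E.~Rains, \emph{The geometric distribution of Selmer groups of elliptic curves over function fields}, arXiv:2003.07517.

\bibitem[GP]{GP} A.~Garbagnati and M.~Penegini, \emph{Hodge structures of K3 type of bidouble covers of rational surfaces}, arXiv:2212.11566.

\bibitem[GT]{GT} B.~van Geemen and J.~Top, \emph{Selfdual and non-selfdual $3$-dimensional Galois representations}, Compositio Math. \textbf{97} (1995), 51--70.

\bibitem[H1]{H1} C.~Y.~Hui, \emph{Monodromy of Galois representations and equal-rank subalgebra equivalence}, Math. Res. Lett. \textbf{20} (2013), 705--728.

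\bibitem[H2]{H2} C.~Y.~Hui, \emph{Monodromy of subrepresentations and irreducibility of low degree automorphic Galois representations}, J. London Math. Soc. \textbf{108} (2023); arXiv:2208.04002.

\bibitem[HL]{HL} C.~Y.~Hui and W.~Lee, \emph{Monodromy and irreducibility of type $A_1$ automorphic Galois representations}, arXiv:2407.12566.

\bibitem[HY]{HY} C.~Y.~Hui and J.~Yu, \emph{Determining representations from type A irreducible formal characters}, arXiv:2612.07125.

\bibitem[Ko]{Ko} R.~Kottwitz, \emph{Stable trace formula: elliptic singular terms}, Math. Ann. \textbf{275} (1986), 365--399.

\bibitem[LP1]{LP1} M.~Larsen and R.~Pink, \emph{Determining representations from invariant dimensions}, Invent. Math. \textbf{102} (1990), 377--398.

\bibitem[LP2]{LP2} M.~Larsen and R.~Pink, \emph{On $\ell$-independence of algebraic monodromy groups in compatible systems of representations}, Invent. Math. \textbf{107} (1992), 603--636.

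\bibitem[PSW]{PSW} S.~Patrikis, A.~Snowden and A.~Wiles, \emph{Residual irreducibility of compatible systems}, Int. Math. Res. Not. (2018), 571--587.

\bibitem[Pi]{Pi} R.~Pink, \emph{Compact subgroups of linear algebraic groups}, J. Algebra \textbf{206} (1998), 438--504.

\bibitem[Se1]{Se1} J.-P.~Serre, \emph{Abelian $\ell$-adic representations and elliptic curves}, Benjamin, 1968.

\bibitem[Se2]{Se2} J.-P.~Serre, \emph{Lettres \`a Ken Ribet du 1/1/1981 et du 29/1/1981}, \OE uvres IV, no.~133.

\bibitem[Ta]{Ta} R.~Taylor, \emph{The image of complex conjugation in $\ell$-adic representations associated to automorphic forms}, Algebra Number Theory \textbf{6} (2012), 405--435.

\bibitem[Ti]{Ti} J.~Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. \textbf{33}, Part~1 (1979), 29--69.

\bibitem[Za]{Za} H.~Zassenhaus, \emph{On the spinor norm}, Arch. Math. \textbf{13} (1962), 434--451.

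\end{thebibliography}

\end{document}
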